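\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bt}{\bar\vartheta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\THB}{\mathrm{TH}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Cauchy sequences of graphs without a limit graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graphs of finite clique cover number are not complete in the asymptotic spectrum distance: even a Cauchy sequence of finite graphs may converge to none of them. Nor are the finite graphs dense among them.
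\end{abstract}

\begin{keyword}
Shannon capacity \sep asymptotic spectrum of graphs \sep graph limit \sep completeness \sep graph entropy \sep Kneser graph
\MSC[2020] 05C15 \sep 05C63 \sep 05C76 \sep 54E50 \sep 94A24
\end{keyword}
\end{frontmatter}

\section{Introduction}

The asymptotic spectrum of graphs, introduced by Zuiddam \cite{Zu} on the basis of Strassen's theory \cite{St}, is the set of normalized graph parameters that are additive, multiplicative and monotone. It contains the Lov\'asz number and the fractional clique cover number, and its pointwise minimum is the Shannon capacity. De Boer, Buys and Zuiddam \cite{BBZ} defined the \emph{asymptotic spectrum distance} of two graphs as the supremum of $|F(G)-F(H)|$ over these parameters $F$. The Shannon capacity is continuous for this distance, so one may hope to determine capacities by passing to limits.

What are the limits? It is shown in \cite{BBZ} that the finite graphs are not complete, and that the missing limits of certain sequences of fraction graphs are infinite graphs on the circle. This leads to the space $\CG_\infty$ of possibly infinite graphs of finite clique cover number. Its completeness is singled out in \cite[Section 7]{BBZ} as a central open problem, and Problem 7.3 there asks whether the finite graphs are dense in it. With positive answers, infinite graphs would do for this distance what graphons do for the cut distance. Vrana \cite{Vr26} has since represented all limit points by \emph{sequences} of graphs, which leaves open whether a single graph suffices. We answer both questions in the negative, and the failure of completeness is witnessed by finite graphs.

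We replace every graph by its complement, so that the clique cover number becomes the chromatic number. Finiteness of this number is needed for a graph to admit a homomorphism into any power of a finite graph, and it is also the obstruction to completeness. The difficulty is that spectral points are bounded by the \emph{fractional} chromatic number, so they give no direct information on how large the chromatic number is.

To get such information we study homomorphisms $G^n\to L^m$ between OR-powers that are almost optimal both for the Lov\'asz number and for the fractional chromatic number. For suitable $G$, an entropy argument shows that a typical coordinate of the source is read from a single coordinate of the target. This forces $L$ to have large chromatic number. The main tools borrowed from earlier work are Vrana's interpolation of spectral points \cite{Vr21} and Friedgut's spectral approach to intersecting families \cite{Fr}. Zeiss \cite{Ze} recently used interpolation to disprove the analogue of Hedetniemi's conjecture for the Shannon capacity.

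We prove the following results.

(1) For every $k$ there are finite graphs, with fractional chromatic number arbitrarily close to $2$, that lie at positive distance from the class of all $k$-colourable graphs (Theorem \ref{far}).

(2) The finite graphs are not dense in $\CG_\infty$ (Theorem \ref{dense}).

(3) Some Cauchy sequence of finite graphs has no limit in $\CG_\infty$ (Theorem \ref{main}).

\section{Spectral points, infinite graphs, and graph entropies}

Graphs are simple, $|G|$ is the number of vertices of $G$, and $G\to H$ means that there is a homomorphism from $G$ to $H$. We write $G\sqcup H$ for the disjoint union and $G+H$ for the join. Two vertices of the \emph{OR-product} $G\vee H$ are adjacent if they are adjacent in at least one coordinate. Two vertices of the \emph{categorical product} $G\times H$ are adjacent if they are adjacent in both. Powers $G^n$ are OR-powers. Logarithms are natural.

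Let $\CG$ be the set of finite graphs. Let $\CG_\infty$ be the set of graphs with finite chromatic number and at most continuum many vertices. The bound on the cardinality only serves to make $\CG_\infty$ a set, and any other infinite cardinal would do below.

\begin{defn}(\cite{Zu,BBZ})
A \emph{spectral point} of $\CG$, or of $\CG_\infty$, is a function $F$ from that set to $[0,\infty)$ such that
\[F(K_1)=1,\qquad F(G+H)=F(G)+F(H),\qquad F(G\vee H)=F(G)F(H),\]
and $F(G)\le F(H)$ whenever $G\to H$. The sets of spectral points are denoted by $\CX$ and $\CX_\infty$, respectively. The \emph{asymptotic spectrum distance} is
\[d(G,H)=\sup_{F\in\CX_\infty}|F(G)-F(H)|.\]
\end{defn}

The fractional chromatic number $\chi_f$ is the largest element of $\CX$. Another element is $\bt$, the Lov\'asz number $\vartheta$ of the complement \cite{Zu}. For a finite vertex-transitive graph, $\chi_f(G)=|G|/\alpha(G)$ and $\vartheta(G)\bt(G)=|G|$ \cite{Lo79}.

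\begin{prop}(\cite{St,Zu,BBZ})\label{duality}
Let $G,L\in\CG_\infty$, where $L$ has an edge. If $F(G)\le F(L)$ for all $F\in\CX_\infty$, then $G^n\to L^{n+o(n)}$ as $n\to\infty$.
\end{prop}

For $F\in\CX$ and $L\in\CG_\infty$, put
\[F^-(L)=\sup\{F(L_0)\mid L_0\text{ is a finite subgraph of }L\}.\]
The finite subgraphs of a graph form a directed family. Every finite subgraph of a join or an OR-product lies in the join or OR-product of two finite subgraphs. Hence $F^-\in\CX_\infty$, and $F^-$ extends $F$. In particular, the distance of two finite graphs can be computed with $\CX$ in place of $\CX_\infty$.

The next lemma is a form of a folklore covering argument, see \cite{Vr21,BBZ}.

\begin{lem}\label{cover}
Let $G,D$ be finite graphs and $\eta<1$. Suppose that a random set $U\subseteq V(G)$ contains each vertex with probability at least $1-\eta$, and that always $G[U]\to D$. Then $F(G)\le F(D)/(1-\eta)$ for all $F\in\CX$.
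\end{lem}
\begin{proof}
A product of $n$ independent copies of $U$ induces a subgraph of $G^n$ that maps to $D^n$. It contains a given vertex with probability at least $(1-\eta)^n$. By the union bound, some $m=\lfloor(1-\eta)^{-n}n\log|G|\rfloor+1$ such products cover $G^n$. Thus $G^n\to K_m\vee D^n$. Apply $F$, take $n$-th roots and let $n\to\infty$.
\end{proof}

For a finite graph $G$, let $\VP(G)$ be the convex hull of the indicator vectors of its independent sets. Let $\THB(G)$ be the set of vectors $(\langle e,e_v\rangle^2)_{v\in V(G)}$, where $e$ and the $e_v$ are unit vectors in a Euclidean space and $e_v\perp e_{v'}$ for adjacent $v,v'$. Then $\vartheta(G)=\max\{\sum_v y(v)\mid y\in\THB(G)\}$ \cite{GLS}. For a distribution $P$ on $V(G)$, the entropies of K\"orner \cite{Ko,CKLMS} and Marton \cite{Ma} are
\[\sH_\chi(G,P)=\min_{y\in\VP(G)}\sum_vP(v)\log\frac1{y(v)},\qquad
\sH_\vartheta(G,P)=\min_{y\in\THB(G)}\sum_vP(v)\log\frac1{y(v)}.\]
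They are the logarithmic probabilistic refinements of $\chi_f$ and $\bt$, so Theorems 1.1 and 1.2 of \cite{Vr21} give the following.

\begin{prop}(\cite{Vr21})\label{vrana}
Let $\sH_*$ be $\sH_\chi$ or $\sH_\vartheta$.
\begin{enumerate}[(1)]
\item $\sH_*(G,P)$ is concave in $P$. Its maximum is $\log\chi_f(G)$ or $\log\bt(G)$, respectively.
\item If $\varphi:G\to H$ is a homomorphism, then $\sH_*(G,P)\le\sH_*(H,\varphi_*P)$.
\item If $P$ has marginals $P_G$ and $P_H$, then $\sH_*(G\vee H,P)\le\sH_*(G,P_G)+\sH_*(H,P_H)$.
\item For each $\lambda\in[0,1]$, the following parameter belongs to $\CX$:
\[F_\lambda(G)=\max_P\exp\big(\lambda\sH_\chi(G,P)+(1-\lambda)\sH_\vartheta(G,P)\big).\]
\end{enumerate}
\end{prop}

If $G$ is vertex-transitive, then by concavity both entropies are maximal at the uniform distribution, so
\begin{equation}\label{vt}F_\lambda(G)=\chi_f(G)^\lambda\,\bt(G)^{1-\lambda}.\end{equation}
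Both $\VP$ and $\THB$ turn disjoint unions into Cartesian products, so
\begin{equation}\label{max}F_\lambda(G\sqcup H)=\max\{F_\lambda(G),F_\lambda(H)\}.\end{equation}

We write $\sH$, $\sI$ and $\sD$ for Shannon entropy, mutual information and relative entropy, and $\mathsf h$ for the binary entropy function. Their standard properties \cite{CT} are used freely.

\section{Products of Kneser graphs and Frankl--R\"odl graphs}

In this section we construct the graphs from which the Cauchy sequence will be built.

The vertices of the Kneser graph $\KG(p,q)$, where $p>2q$, are the $q$-subsets of $[p]=\{1,\dots,p\}$, and disjoint sets are adjacent. It has $\chi_f=\bt=p/q$ \cite{Lo79} and $\chi=p-2q+2$ \cite{Lo78}. Its maximum independent sets are exactly the \emph{stars} $\{A\mid\omega\in A\}$, where $\omega\in[p]$ is the \emph{centre} \cite{EKR,HM}.

We start with the standard exponential graph argument, cf.\ \cite{ES}.

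\begin{lem}\label{exp}
If $H$ is finite, $\chi(H)>k$ and $\chi(B)>k^{|H|}$, then $\chi(B\times H)>k$.
\end{lem}
\begin{proof}
A proper $k$-colouring of $B\times H$ assigns to each vertex of $B$ a map $V(H)\to[k]$. Some two adjacent vertices receive the same map, and this map is a proper colouring of $H$.
\end{proof}

Fix integers $q\ge k\ge3$ with $q+k$ even, and put
\[p=2q+2k,\qquad h=p/2,\qquad g=3p/4,\qquad c=p/q,\qquad N=\KG(p,q).\]

\begin{lem}\label{B}
There is a finite, connected, vertex-transitive graph $B$ with $\bt(B)\le2+q^{-2}$ and $\chi_f(B)>k^{|N|}$.
\end{lem}
\begin{proof}
Fix a rational $\eta\in(0,1/2)$ with $1+1/(1-2\eta)\le2+q^{-2}$. Take $b$ such that $(1-\eta)b$ is an even integer. Join two even-weight vectors of $\{0,1\}^b$ if their Hamming distance is $(1-\eta)b$. This is a connected Cayley graph. The associated normalized $\pm1$ vectors have inner product $-(1-2\eta)$ on every edge, so $\bt\le1+1/(1-2\eta)$. By the theorem of Frankl and R\"odl \cite{FR}, every independent set has at most $(2-\delta)^b$ elements, where $\delta>0$ depends only on $\eta$. Hence $\chi_f\to\infty$ as $b\to\infty$.
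\end{proof}

Fix such a graph $B$, and put $\theta=\bt(B\times N)$. Then $2\le\theta\le2+q^{-2}<c$. Part (1) below is a special case of a theorem of Zhang \cite{Zh}; we include a short proof.

\begin{prop}\label{BN}
\begin{enumerate}[(1)]
\item The maximum independent sets of $B\times N$ are the products of $V(B)$ with a star. In particular, $\chi_f(B\times N)=c$.
\item If $N'$ is the subgraph of $N$ induced by a union of $k+1$ distinct stars, then $\chi(B\times N')>k$.
\item There is a random set of vertices of $B\times N$ that always induces a bipartite graph and contains each vertex with probability $1-O(k/\sqrt q)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $S$ be a maximum independent set, with fibres $S_u\subseteq V(N)$ for $u\in V(B)$. Then $|S|\ge|B|\alpha(N)$. Let $U$ be the set of those $u$ for which $S_u$ is not independent, and suppose that $U\ne\emptyset$.

For each $u\in U$ choose a vertex of $S_u$ that has a neighbour in $S_u$. Adjacent vertices of $B$ cannot make the same choice. So $U$ has an independent subset $U_0$ with $|U_0|\ge|U|/|N|$. Let $U_1$ consist of $U_0$ and its neighbours. Every maximum independent set of $B$ has at least $|U_0|$ vertices in $U_1$, since otherwise we could exchange these vertices for $U_0$. Averaging over the automorphisms of $B$ gives $|U_1|\ge\chi_f(B)|U_0|$.

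If $u\in U_1\setminus U$, then $S_u$ is independent, and all its members meet each of two fixed disjoint $q$-sets. So $S_u$ is not a star, and $|S_u|\le\alpha(N)-1$. Since $k^{|N|}>|N|(|N|+1)$, we get
\[|S|-|B|\alpha(N)\le|N||U|-(|U_1|-|U|)\le\big(|N|+1-\chi_f(B)/|N|\big)|U|<0,\]
a contradiction. Hence $U=\emptyset$, and every fibre is a star. Distinct stars contain disjoint sets, so the fibres over adjacent vertices agree. As $B$ is connected, all fibres agree.

(2) The vertices outside $N'$ form a copy of $\KG(p-k-1,q)$, of chromatic number $k+1$. Since $\chi(N)=2k+2$, we have $\chi(N')\ge k+1$. Apply Lemma \ref{exp}.

(3) Let $X$ be a uniformly random $h$-subset of $[p]$. The families $\{A:|A\cap X|>h/2\}$ and $\{A:|A\setminus X|>h/2\}$ are independent in $N$. Take the product of $V(B)$ with their union. A set $A$ is missed only if $|A\cap X|$ takes one of at most $k+1$ values, and each value has probability $O(1/\sqrt q)$ by Stirling's formula.
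\end{proof}

\section{Tight homomorphisms}

In this section we show that graphs close to $G$ receive almost optimal homomorphisms from powers of $G$, and we analyse these homomorphisms.

\begin{defn}
Let $G,L$ be finite graphs and let $\varphi=(\varphi_1,\dots,\varphi_m):G^n\to L^m$ be a homomorphism. Its \emph{type} $P$ is the distribution of $\varphi_j(x)$ for independent and uniformly random $j\in[m]$ and $x\in V(G^n)$. We call $\varphi$ \emph{$\ep$-tight} if $m\le2n$ and
\[m\sH_\chi(L,P)\le n(\log\chi_f(G)+\ep),\qquad m\sH_\vartheta(L,P)\le n(\log\bt(G)+\ep).\]
\end{defn}

\begin{lem}\label{close}
Let $G$ be a finite vertex-transitive graph with an edge, $\lambda\in(0,1)$ and $\ep>0$. There is $\delta>0$ with the following property. If $L\in\CG_\infty$ satisfies
\[F(G)\le F(L)+\delta\quad\text{for all }F\in\CX_\infty,\qquad\text{and}\qquad F_\lambda^-(L)\le F_\lambda(G)+\delta,\]
then there is an $\ep$-tight homomorphism $G^n\to L_0^m$ for some $n,m$ and some finite subgraph $L_0$ of $L$.
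\end{lem}
\begin{proof}
Let $\delta=1/l$ for an integer $l\ge2$. Then $L$ has an edge, so $F(L)\ge2$ and $F(G)\le F(L)^{1+\delta}$ for all $F\in\CX_\infty$. Proposition \ref{duality}, applied to $G^l$ and $L^{l+1}$, gives a homomorphism $G^n\to L^m$ with $m\le(1+2\delta)n$. Its image lies in $L_0^m$ for a finite subgraph $L_0$. Let $P$ be its type. By Proposition \ref{vrana}(1)--(3),
\[m\sH_\chi(L_0,P)\ge n\log\chi_f(G),\qquad m\sH_\vartheta(L_0,P)\ge n\log\bt(G).\]
Combine these inequalities with weights $\lambda$ and $1-\lambda$. The left side is at most $(1+2\delta)n\log(F_\lambda(G)+\delta)$, and the right side is $n\log F_\lambda(G)$ by (\ref{vt}). So, for small $\delta$, each of the two inequalities has slack at most $\ep n$.
\end{proof}

From here to the end of Section \ref{targets}, $Z$ is a finite vertex-transitive graph with $\bt(Z)=\chi_f(Z)=r\le3$, and
\[G=Z\vee(B\times N).\]
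Thus $G$ is vertex-transitive, $\chi_f(G)=rc$ and $\bt(G)=r\theta$. Let $\varphi:G^n\to L^m$ be $\ep$-tight, of type $P$.

We use three conventions.
\begin{itemize}
\item Constants in $O(\cdot)$ are absolute.
\item The symbol $o(1)$ denotes a quantity bounded in absolute value by a function of $G$ and $\ep$ alone, which tends to $0$ with $\ep$. We choose $\ep$ after $G$, so small that each such quantity below is at most $q^{-2}$.
\item If an index $i$ occurs free under $\E$ or $\Pr$, we also average over $i\in[n]$. Two random distributions are \emph{close} if their expected total variation distance, averaged in this way, is $o(1)$.
\end{itemize}

Let $x$ be a uniformly random vertex of $G^n$. Write $x_i=(z_i,u_i,A_i)\in V(Z)\times V(B)\times V(N)$ and $x=(z,u,A)$. Let $y\in\VP(L)$ and $y'\in\THB(L)$ attain $\sH_\chi(L,P)$ and $\sH_\vartheta(L,P)$. Tightness says that
\begin{equation}\label{cost}
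\sum_j\E\log\frac1{y(\varphi_j(x))}\le n(\log rc+\ep),\qquad
\sum_j\E\log\frac1{y'(\varphi_j(x))}\le n(\log r\theta+\ep).
\end{equation}
Let $\nu$ be a distribution on the independent sets of $L$ with marginals $y$. Given $x$, draw $t_1,\dots,t_m$ independently, where $t_j$ has law $\nu$ conditioned on containing $\varphi_j(x)$. Write $t=(t_j)_{j\in[m]}$ and $t_T=(t_j)_{j\in T}$. The law of $t_j$ given $x$ has relative entropy $\log(1/y(\varphi_j(x)))$ with respect to $\nu$. Hence
\begin{equation}\label{info}\sI(x;t_T)\le\sum_{j\in T}\sI(x;t_j)\le\sum_{j\in T}\E\log\frac1{y(\varphi_j(x))}.\end{equation}

We shall reveal $A$ gradually. Given $x$, choose for each $i$ a uniformly random chain
\[[p]=X_i^p\supset X_i^{p-1}\supset\dots\supset X_i^q=A_i,\qquad |X_i^a|=a,\]
independently of $t$ and of the other chains. The \emph{deletion} $(a,i)$ is the element of $X_i^a\setminus X_i^{a-1}$. Order the deletions by decreasing $a$, and for equal $a$ by increasing $i$. The \emph{past} of a deletion consists of $z$, $u$ and all earlier deletions. Given its past, the deletion $(a,i)$ is uniform on $X_i^a$. Let $\sigma_a$ consist of $z$, $u$ and all $X_i^b$ with $b\ge a$. Put $\xi=\sigma_q$; this is $x$ together with all the chains.

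The set
\[S(t)=\{x'\in V(G^n)\mid\varphi_j(x')\in t_j\text{ for all }j\}\]
is independent in $G^n$ and contains $x$. So its projection to each copy of $Z$ or of $B\times N$ is independent. Let $U_i(t)$ be its projection to the $i$-th copy of $B\times N$. Call $i$ \emph{good} if $U_i(t)$ is a maximum independent set. In this case $U_i(t)$ is the product of $V(B)$ with a star, whose centre we denote by $J_i=J_i(t)$, and $J_i\in A_i$. If $i$ is not good, put $J_i=1$.

\begin{lem}\label{star}
\begin{enumerate}[(1)]
\item $\Pr(i\text{ is not good})=o(1)$.
\item For each $a$, the law of the deletion $(a,i)$, given $t$ and its past, is close to the uniform law on $X_i^a\setminus\{J_i\}$.
\item The law of $(X_i^{g-1},\dots,X_i^q)$, given $t$ and $\sigma_g$, is close to the law obtained from $X_i^g$ by successively deleting uniformly random elements other than $J_i$.
\end{enumerate}
\end{lem}
\begin{proof}
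Given $t$, the vector $z$ lies in a product of independent sets of $Z$, so $\sI(z;t)\ge n\log r$. By (\ref{cost}) and (\ref{info}), $\sI(u,A;t\mid z)\le n(\log c+\ep)$.

Let $Q_t$ be the uniform law of $(u,A)$ on $\prod_iU_i(t)$, extended by uniformly random chains. Let $\Delta$ be the expected relative entropy, with respect to $Q_t$, of the law of $u$ and the chains given $(z,t)$. Then
\[\sI(u,A;t\mid z)=n\log c+\sum_{i=1}^n\E\log\frac{\alpha(B\times N)}{|U_i(t)|}+\Delta.\]
The last two terms are nonnegative, so each is at most $\ep n$. This proves (1).

The law $Q_t$ is a product over $i$. For good $i$, its conditional laws are the ones described in (2) and (3). By the chain rule, the expected relative entropies of the individual deletions sum to at most $\Delta$. The same holds for the $n$ laws in (3), by the chain rule and the superadditivity of relative entropy with respect to a product law. Now apply Pinsker's inequality and (1).
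\end{proof}

A \emph{random set of density $s$} is a subset $T$ of $[m]$ that contains each element with probability $s$, independently, and is independent of $(\xi,t)$. Information quantities involving $t_T$ are computed for fixed $T$ and then averaged. The next lemma is the only place where the Lov\'asz number is used in the analysis of $\varphi$.

\begin{lem}\label{linear}
Let $T$ be a random set of density $s\in[0,1]$.
\begin{enumerate}[(1)]
\item $\sI(A;t_T\mid\sigma_a)\ge n\big(s\log(a/q)-o(1)\big)$ for $q\le a\le p$.
\item $\sI(A;t_T\mid\sigma_h)\le n\big(s\log(h/q)+O(q^{-2})\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The $t_j$ are independent given $(\sigma_a,A)$. Hence, for fixed $T$,
\[\sI(A;t_T\mid\sigma_a)=\sum_{j\in T}\sI(A;t_j\mid\sigma_a,t_{T\cap[j-1]})\ge\sum_{j\in T}\sI(A;t_j\mid\sigma_a,t_{[j-1]}).\]
The mean of the right side is $s\,\sI(A;t\mid\sigma_a)$. Given $\sigma_a$, the $A_i$ are independent uniform $q$-subsets of the $X_i^a$. For good $i$, knowing $t$ confines $A_i$ to a fraction $q/a$ of these subsets. So the claim follows from Lemma \ref{star}(1).

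(2) Fix $T$. For each $i$, let $u_i'$ be an independent, uniformly random neighbour of $u_i$. Put $Y_i=(u_i,u_i',X_i^h)$, and consider the unordered pair
\[W_i=\{(u_i,X_i^h),\ (u_i',[p]\setminus X_i^h)\}.\]
Let $\beta_i\in\{0,1\}$ record which member of $W_i$, in a fixed ordering, is $(u_i,X_i^h)$. Then $Y$ and $(W,\beta)$ determine each other. Since $B$ is regular and $h=p/2$, the pair $(z,\beta)$ is uniform and independent of $W$.

Let the vectors $e,e_v$ represent $y'$. For $x'\in V(G^n)$ put $e(x')=\bigotimes_{j\notin T}e_{\varphi_j(x')}$, and put $\mathbf e=\bigotimes_{j\notin T}e$. Fix the values of $W$ and $t_T$. For each value of $(z,\beta)$, let $V_{z,\beta}$ be the span of the vectors $e(x')$ over all $x'$ compatible with $z$, $\beta$, $W$ and $t_T$.

Suppose that $(z,\beta)$ and $(z',\beta')$ are adjacent in $Z^n\vee K_{2^n}$, where the vertex set of $K_{2^n}$ is $\{0,1\}^n$. Then any two vertices of $G^n$ compatible with them are adjacent. Indeed, if $\beta_i\ne\beta_i'$, their $i$-th components in $B$ are adjacent and their $i$-th sets lie in complementary halves of $[p]$. Their images under $\varphi$ are therefore adjacent in some coordinate $j$, and $j\notin T$ because each $t_j$ is independent. So $V_{z,\beta}\perp V_{z',\beta'}$.

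Consequently, the squared lengths $\pi(z,\beta)$ of the projections of $\mathbf e$ to the spaces $V_{z,\beta}$ form a vector in $\THB(Z^n\vee K_{2^n})$. Their sum is at most
\[\vartheta(Z^n\vee K_{2^n})=(2|Z|)^n/(2r)^n.\]
At the true value of $(z,\beta)$ we have $\pi(z,\beta)\ge\prod_{j\notin T}y'(\varphi_j(x))$. By Gibbs' inequality,
\[\sum_{j\notin T}\E\log\frac1{y'(\varphi_j(x))}\ge\sH(z,\beta\mid W,t_T)-n\log\frac{|Z|}r\ge n\log2r-\sI(z,Y;t_T).\]
Moreover, $\sI(x;t_T)=\sI(z,Y;t_T)+\sI(A;t_T\mid\sigma_h)$. With (\ref{info}), this gives
\[\sI(A;t_T\mid\sigma_h)\le\sum_{j\in T}\E\log\frac1{y(\varphi_j(x))}+\sum_{j\notin T}\E\log\frac1{y'(\varphi_j(x))}-n\log2r.\]
By (\ref{cost}), the average over $T$ is at most $n\big(s\log(c/2)+(1-s)\log(\theta/2)+\ep\big)$. Finally, $c/2=h/q$ and $\log(\theta/2)\le q^{-2}$.
\end{proof}

For $T\subseteq[m]$, define
\[M_i^T(\omega)=\Pr(J_i=\omega\mid\sigma_g,t_T),\qquad w_i^T=M_i^T(J_i),\qquad \bar w_i^T=\|M_i^T\|^2,\]
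where the first probability is for fixed $i$ and the norm is Euclidean. Note that $\bar w_i^T$ is the conditional mean of $w_i^T$ given $(\sigma_g,t_T)$.

\begin{lem}\label{posterior}
Let $T$ be a random set of density $s\in[1/4,1/3]$.
\begin{enumerate}[(1)]
\item $\sI(A;t_T\mid\sigma_g)\le n\big(s\log(g/q)+O(1/q)\big)$.
\item $\E\,\bar w_i^T\ge s-O(1/q)$ and $\E(w_i^T-\bar w_i^T)^2=O(1/q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma(b)=b+(1-b)\log(1-b)$ for $b\in[0,1]$. Then $0\le\gamma(b)\le b^2$ and $\gamma''\ge1$. For a distribution $M$ on $[p]$, put $\Gamma(M)=\sum_\omega\gamma(M(\omega))$. Let $\Gamma_a$ be the expectation of $\Gamma$ at the law of $J_i$ given $(\sigma_a,t_T)$, averaged over $i$. By Jensen's inequality, $0\le\Gamma_a\le\Gamma_{a-1}\le1$.

\textbf{Step 1}. We compare $\Gamma_a$ with $R_a=n^{-1}\sI(\sigma_{a-1};t_T\mid\sigma_a)$.

Let $M$ be the law of $J_i$ given $t_T$ and the past of the deletion $(a,i)$. By Lemma \ref{star}(1), its mass outside $X_i^a$ has mean $o(1)$. Averaging Lemma \ref{star}(2) over the unseen part of $t$ shows that, up to an error of mean $o(1)$, this deletion equals $\omega\in X_i^a$ with conditional probability $(1-M(\omega))/(a-1)$. Without $t_T$, it is uniform on $X_i^a$. By the chain rule and the uniform continuity of entropy,
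\[R_a=\log\frac a{a-1}+\frac{\E\,\Gamma(M)-1}{a-1}+o(1).\]
The past of $(a,i)$ lies between $\sigma_a$ and $\sigma_{a-1}$, so $\Gamma_a\le\E\,\Gamma(M)\le\Gamma_{a-1}$. Therefore
\begin{equation}\label{rate}\Gamma_a-O(1/q)\le(a-1)R_a\le\Gamma_{a-1}+O(1/q).\end{equation}

\textbf{Step 2}. We show that
\begin{equation}\label{flat}s-O(1/q)\le\Gamma_g\le\Gamma_h\le s+O(1/q).\end{equation}
We have $\sum_{a=q+1}^bR_a=n^{-1}\sI(A;t_T\mid\sigma_b)$ and $1/(a-1)=(1+O(1/q))\log(a/(a-1))$. By (\ref{rate}) and Lemma \ref{linear}(2),
\[(\Gamma_h-O(1/q))\log(h/q)\le\sum_{a=q+1}^hR_a\le s\log(h/q)+O(q^{-2}).\]
Since $\log(h/q)\ge1/(2q)$, this gives the upper bound. Lemma \ref{linear}(1) with $a=p$, Lemma \ref{linear}(2) and (\ref{rate}) give
\[s\log2-O(q^{-2})\le\sum_{a=h+1}^pR_a\le\Gamma_h\log\tfrac32+\Gamma_g\log\tfrac43+O(1/q),\]
and the lower bound follows.

Now $\Gamma_{a-1}\le\Gamma_h$ for $h<a\le g$. Summing (\ref{rate}) over this range and adding Lemma \ref{linear}(2) proves (1). Also $\E\,\bar w_i^T\ge\Gamma_g$, which is the first claim of (2).

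\textbf{Step 3}. Write $M=M_i^T$, and let $M'$ be the law of $J_i$ given $(\sigma_h,t_T)$. Since $M$ is a conditional expectation of $M'$ and $\gamma''\ge1$, (\ref{flat}) yields
\[\E\|M'-M\|^2\le2(\Gamma_h-\Gamma_g)=O(1/q).\]
The mass of $M'$ outside $X_i^h$ has mean $o(1)$. So $\E\sum_{\omega\notin X_i^h}M(\omega)^2=O(1/q)$.

On the other hand, $M$ is determined by $(T,t,\sigma_g)$. Given these, Lemma \ref{star}(3) shows that each $\omega\ne J_i$ lies outside $X_i^h$ with probability at least $(g-h)/(g-1)\ge1/3$, up to an error of mean $o(1)$. Hence
\[\E\sum_\omega M(\omega)^2(1-M(\omega))=\E\sum_{\omega\ne J_i}M(\omega)^2=O(1/q).\]
Let $\mu=\max_\omega M(\omega)$. Then $\mu^2\le\|M\|^2$, so the conditional variance of $w_i^T$ given $(\sigma_g,t_T)$ is
\[\sum_\omega M(\omega)^3-\|M\|^4\le\|M\|^2(\mu-\mu^2)\le\sum_\omega M(\omega)^2(1-M(\omega)).\]
This proves the second claim of (2).
\end{proof}

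A \emph{disjoint pair of density $s\le1/2$} is obtained by putting each element of $[m]$ independently into $T$, into $T'$, or into neither, with probabilities $s$, $s$ and $1-2s$. It is independent of $(\xi,t)$.

\begin{lem}\label{overlap}
If $(T,T')$ is a disjoint pair of density $s\in[1/4,1/3]$, then $\E\,\bar w_i^T\bar w_i^{T'}=O(q^{-1/2})$.
\end{lem}
\begin{proof}
The families $t_T$ and $t_{T'}$ are independent given $(\sigma_g,A)$. By Lemma \ref{posterior}(1), and Lemma \ref{linear}(1) at density $2s$,
\[\sI(t_T;t_{T'}\mid\sigma_g)=\sI(A;t_T\mid\sigma_g)+\sI(A;t_{T'}\mid\sigma_g)-\sI(A;t_{T\cup T'}\mid\sigma_g)=O(n/q).\]
Draw $A'$ afresh from the law of $A$ given $(\sigma_g,t_{T'})$. Given $\sigma_g$, the $A_i'$ are independent, so data processing gives $\sum_i\sI(t_T;A_i'\mid\sigma_g)=O(n/q)$. Given $\sigma_g$ alone, any $\omega$ belongs to $A_i'$ with probability at most $q/g$. Thus, by Pinsker's inequality,
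\[\E\sum_{\omega\in A_i'}M_i^T(\omega)\le q/g+O(q^{-1/2}).\]

Put $\rho=(q-1)/(g-1)$. By Lemma \ref{star}(3), given $(\sigma_g,t_T,t_{T'})$, an element $\omega\in X_i^g$ belongs to $A_i'$ with probability $\rho+(1-\rho)M_i^{T'}(\omega)$, up to an error of mean $o(1)$. So the left side above equals
\[\rho+(1-\rho)\,\E\langle M_i^T,M_i^{T'}\rangle+o(1).\]
Since $q/g-\rho=O(1/q)$ and $1-\rho\ge1/3$, we obtain $\E\langle M_i^T,M_i^{T'}\rangle=O(q^{-1/2})$. Now use $w_i^Tw_i^{T'}\le\langle M_i^T,M_i^{T'}\rangle$ and Lemma \ref{posterior}(2).
\end{proof}

\section{Targets of tight homomorphisms}\label{targets}

In this section we show that $J_i$ is usually revealed by a single coordinate $t_j$, and deduce that $L$ is not $k$-colourable.

The following lemma is a version, for $[0,1]$-valued functions, of Friedgut's stability theorem for intersecting families \cite{Fr}. Step 2 is the usual proof of the theorem of Friedgut, Kalai and Naor \cite{FKN,OD}.

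\begin{lem}\label{fkn}
Let $(T,T')$ be a disjoint pair of density $s\in[1/4,1/3]$, and let $\eta=s/(1-s)$. For $f:2^{[m]}\to[0,1]$, put
\[\delta=\E f(T)f(T')-\eta\,(\E f(T)-s).\]
Then $\delta\ge0$, and there is $j\in[m]$ with $\E(f(T)-1_{j\in T})^2=O(\delta)$.
\end{lem}
\begin{proof}
Expand $f$ in the orthonormal basis of products of the functions $\psi_j=(1_{j\in T}-s)/\sqrt{s(1-s)}$. Let $\ell=f_0+\sum_jf_j\psi_j$ be the part of degree at most one. Norms refer to the law of $T$.

\textbf{Step 1}. Since $\E\,\psi_j(T)\psi_j(T')=-\eta$, we have
\[\E f(T)f(T')=\sum_{S\subseteq[m]}(-\eta)^{|S|}\widehat f(S)^2\ge f_0^2-\eta(\E f^2-f_0^2)+\eta(1-\eta^2)\|f-\ell\|_2^2.\]
Substituting $\E f^2=f_0-\E f(1-f)$ and $(1+\eta)s=\eta$, we get
\[\delta\ge(1+\eta)(f_0-s)^2+\eta\,\E f(1-f)+\eta(1-\eta^2)\|f-\ell\|_2^2.\]
So $\delta\ge0$, and $(f_0-s)^2$, $\E f(1-f)$ and $\|f-\ell\|_2^2$ are all $O(\delta)$.

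\textbf{Step 2}. We may assume that $\delta$ is below a small absolute constant. By Step 1 and the Cauchy--Schwarz inequality, $\|\ell(1-\ell)\|_1=O(\sqrt\delta)$. By hypercontractivity, polynomials of degree at most two satisfy $\|\cdot\|_2=O(\|\cdot\|_1)$, uniformly for $s\in[1/4,1/3]$ \cite[Chapter 10]{OD}. The degree-two coefficients of $\ell(1-\ell)$ therefore give
\[\sum_{j\ne j'}f_j^2f_{j'}^2=O(\delta).\]
Also $\sum_jf_j^2=s(1-s)+O(\sqrt\delta)\ge1/8$. Hence, if $f_j^2$ is maximal, $\sum_{j'\ne j}f_{j'}^2=O(\delta)$ and $f_j=\pm\sqrt{s(1-s)}+O(\sqrt\delta)$.

Thus $f$ is within $O(\sqrt\delta)$, in the $2$-norm, of $1_{j\in T}$ or of $2s-1_{j\in T}$. The latter function is at most $-1/3$ with probability at least $1/4$, so it is excluded by $f\ge0$.
\end{proof}

We abbreviate $T\cup\{j\}$ and $T\setminus\{j\}$ to $T+j$ and $T-j$.

\begin{prop}\label{dictator}
Let $T$ be a random set of density $s\in[1/4,1/3]$. There is a function $j=j(\xi,i)$ such that
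\[\E\,w_i^{T-j}=O(q^{-1/4}),\qquad \E(1-w_i^{T+j})=O(q^{-1/4}).\]
\end{prop}
\begin{proof}
For each $(\xi,i)$, apply Lemma \ref{fkn} to $f(T)=\E(\bar w_i^T\mid\xi)$, with $i$ and $T$ fixed in the expectation. For disjoint $T$ and $T'$, the variables $\bar w_i^T$ and $\bar w_i^{T'}$ are independent given $\xi$. So, by Lemmas \ref{posterior}(2) and \ref{overlap}, the mean of $\delta$ over $(\xi,i)$ is $O(q^{-1/2})$. With $j=j(\xi,i)$ as in Lemma \ref{fkn},
\[\E|\bar w_i^T-1_{j\in T}|=\E|f(T)-1_{j\in T}|=O(q^{-1/4}).\]
By Lemma \ref{posterior}(2), the same bound holds with $w_i^T$ in place of $\bar w_i^T$. As $T$ is independent of $(\xi,t)$, it remains to condition on $j\notin T$ and on $j\in T$. Each of these events has probability at least $1/4$.
\end{proof}

\begin{thm}\label{rigid}
For each $k\ge3$ there is $q_0(k)$ with the following property. If $q\ge q_0(k)$ and $G=Z\vee(B\times N)$ is as above, then there is $\ep>0$ such that $\chi(L)>k$ for every $\ep$-tight homomorphism $G^n\to L^m$.
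\end{thm}
\begin{proof}
Suppose that $\chi(L)\le k$. Put
\[\tau=q^{-1/8},\qquad\Lambda=\tfrac12\log\frac1{2k\tau}-\log2,\]
and let $q$ be so large that $\Lambda>0$. In particular $\tau<1/4$.

If $T$ has density $s$, then $\E\,\bar w_i^T$ is a polynomial in $s$ with values in $[0,1]$. Choose $s\in[1/4,1/3]$ at which its derivative is at most $12$, and let $T$ have this density. Computing the derivative gives
\begin{equation}\label{russo}\sum_j\E\|M_i^{T+j}-M_i^{T-j}\|^2=\sum_j\E(\bar w_i^{T+j}-\bar w_i^{T-j})\le12.\end{equation}
Say that $j$ \emph{announces} $\omega$ for $i$ if
\[M_i^{T-j}(\omega)\le\tau\qquad\text{and}\qquad M_i^{T+j}(\omega)\ge1-\tau.\]
For given $j$ and $i$, at most one element is announced, and the announcement is determined by $(\sigma_g,T,t_{T+j})$. The proof has five steps.

\textbf{Step 1}. \emph{Announcements are usually made, and are correct.}

Let $\mathcal E$ be the event that $i$ is good and $j(\xi,i)$ announces $J_i$ for $i$. By Proposition \ref{dictator}, Lemma \ref{star}(1) and Markov's inequality, $\Pr(\mathcal E)=1-O(\tau)$. Call $(\xi,i)$ \emph{regular} if $\Pr(\mathcal E\mid\xi,i)\ge1/2$. This holds with probability $1-O(\tau)$.

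Each announcement makes $\|M_i^{T+j}-M_i^{T-j}\|^2\ge1/4$. By (\ref{russo}), the expected number of $j$ that announce something for $i$ is at most $48$. Given $(\sigma_g,T,t_{T+j})$, an element announced by $j$ differs from $J_i$ with probability at most $\tau$. So the probability that some $j$ announces an element other than $J_i$ for $i$ is at most $48\tau$.

\textbf{Step 2}. \emph{Fix $i$, $j$ and all $t_l$ with $l\ne j$. As $t_j$ ranges over the independent sets of $L$ that make $i$ good, $J_i$ takes at most $k$ values.}

Suppose it takes $k+1$ values, and let $N'$ be induced by the union of the corresponding stars. For each vertex $v$ of $B\times N'$ there is $x^v\in V(G^n)$ that has $v$ as its component in the $i$-th copy of $B\times N$ and satisfies $\varphi_l(x^v)\in t_l$ for all $l\ne j$. If $v$ and $v'$ are adjacent, then so are $x^v$ and $x^{v'}$, and hence so are their images in $L^m$. These images can be adjacent only in coordinate $j$. Thus $v\mapsto\varphi_j(x^v)$ is a homomorphism $B\times N'\to L$, contrary to Proposition \ref{BN}(2).

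\textbf{Step 3}. \emph{The coordinates $j(\xi,i)$ of the regular pairs lie in a small set.}

Let $P_j$ be the law of $t_j$ given $x$, and let $Q_j$ be its law given $(\sigma_g,t_{T-j})$. Put
\[\kappa_j(\xi)=\E\big(\sD(P_j\|Q_j)\mid\xi\big),\qquad\CC=\CC(\xi)=\{j\mid\kappa_j(\xi)\ge\Lambda\}.\]
We have $\E\kappa_j=\sH(t_j\mid\sigma_g,t_{T-j})-\sH(t_j\mid x)\le\sI(x;t_j)$. By (\ref{cost}) and (\ref{info}),
\begin{equation}\label{few}\E|\CC|=O(n/\Lambda).\end{equation}

Let $(\xi,i)$ be regular and $j=j(\xi,i)$. We claim that $j\in\CC$. Fix $T$ and all $t_l$ with $l\ne j$. Let $\Omega$ be the set of at most $k$ values from Step 2. Let $\mathcal S$ be the set of values of $t_j$ for which $j$ announces a member of $\Omega$ for $i$. The $Q_j$-mean of $M_i^{T+j}(\omega)$ is $M_i^{T-j}(\omega)$. So each $\omega$ is announced with $Q_j$-probability at most $\tau/(1-\tau)$, and $Q_j(\mathcal S)\le2k\tau$. By data processing,
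\[\sD(P_j\|Q_j)\ge P_j(\mathcal S)\log\frac1{2k\tau}-\log2.\]
The event $\mathcal E$ implies $t_j\in\mathcal S$. Hence the mean of $P_j(\mathcal S)$ given $(\xi,i)$ is at least $1/2$, and $\kappa_j(\xi)\ge\Lambda$, as claimed.

\textbf{Step 4}. \emph{The data $\Xi=(T,t_T,\CC,t_\CC)$ carry little information.}

Since $L$ is $k$-colourable, the constant vector $1/k$ belongs to $\VP(L)$. Differentiating at the minimizer $y$ in the direction of this vector gives $\sum_vP(v)/y(v)\le k$, where the sum is over the support of $P$. Now $(\log b)^2\le b$ for $b\ge1$, so the Cauchy--Schwarz inequality yields
\[\E\sum_{j\in\CC}\log\frac1{y(\varphi_j(x))}\le\sqrt{km\,\E|\CC|}.\]
The left side bounds $\sI(\xi;t_{\CC\setminus T}\mid\sigma_g,T,t_T,\CC)$, as one sees by comparing the law of $t_{\CC\setminus T}$ given $\xi$ with a power of $\nu$. Also
\[\sH(\CC)\le\sum_j\mathsf h(\Pr(j\in\CC))\le2\sqrt{m\,\E|\CC|}.\]
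By the chain rule, Lemma \ref{posterior}(1), (\ref{few}) and $m\le2n$,
\begin{equation}\label{upper}\frac1n\,\sI(\xi;\Xi\mid\sigma_g)\le\frac13\log\frac gq+O(1/q)+O\big(\sqrt{k/\Lambda}\big).\end{equation}

\textbf{Step 5}. \emph{The data $\Xi$ reveal almost all the $J_i$.}

The announcements of the members of $\CC$ are determined by $(\sigma_g,\Xi)$. Let $\omega_i$ be the element announced for $i$ by the least member of $\CC$ that announces one, and let $\omega_i=1$ if there is none. By Steps 1 and 3, with probability $1-O(\tau)$ the index $i$ is good and $\omega_i=J_i$. In that case $\omega_i\in A_i$.

Given $\sigma_g$, the $A_i$ are independent, and each contains any prescribed element with probability at most $q/g$. Let $\pi_i$ be the probability that $\omega_i\in A_i$, for fixed $i$. Data processing gives
\[\sI(\xi;\Xi\mid\sigma_g)\ge\sum_i\sI(A_i;\omega_i\mid\sigma_g)\ge\sum_i\Big(\pi_i\log\frac gq-\mathsf h(\pi_i)\Big).\]
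The average of the $\pi_i$ is $1-O(\tau)$, and $\mathsf h$ is concave. Therefore
\begin{equation}\label{lower}\frac1n\,\sI(\xi;\Xi\mid\sigma_g)\ge\log\frac gq-O(\sqrt\tau).\end{equation}

As $q\to\infty$ with $k$ fixed, $\tau\to0$ and $\Lambda\to\infty$, while $g/q\ge3/2$. So (\ref{upper}) and (\ref{lower}) contradict each other once $q$ exceeds a bound depending only on $k$.
\end{proof}

\section{Limits of finite graphs}

We now compare $\CG_\infty$ with the completion of $\CG$. It turns out that neither contains the other. We begin with a direct consequence of Theorem \ref{rigid}.

\begin{thm}\label{far}
For every $k\ge3$ and $\eta>0$, there are a finite graph $G$ with $\chi_f(G)<2+\eta$ and a number $\delta>0$ such that $d(G,L)>\delta$ for every $k$-colourable $L\in\CG_\infty$.
\end{thm}
\begin{proof}
Take $Z=K_1$ and $q\ge q_0(k)$ with $2k/q<\eta$, so that $G=B\times N$. Let $\ep$ be given by Theorem \ref{rigid}, and let $\delta$ be given by Lemma \ref{close} with $\lambda=1/2$. If $d(G,L)\le\delta$, then $L$ satisfies the hypotheses of that lemma. Hence it has a finite subgraph that is not $k$-colourable.
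\end{proof}

The density problem needs only Proposition \ref{duality} and Lemma \ref{exp}.

\begin{thm}\label{dense}
There is a countable $3$-colourable graph at distance at least $1/4$ from every finite graph. So $\CG$ is not dense in $\CG_\infty$.
\end{thm}
\begin{proof}
Let $C=\bigsqcup_{l\ge2}\KG(2l^2+l,l^2)$ and $E=C\times K_3$. Then $E$ is $3$-colourable and $\chi_f^-(E)\le5/2$. The map $(v,w)\mapsto((v,w_1),\dots,(v,w_n))$ is a homomorphism $C\times K_3^n\to E^n$. Since $\chi(C)$ is infinite and $K_3^n=K_{3^n}$, Lemma \ref{exp} gives $\chi(E^n)\ge3^n$.

Suppose that $H$ is finite and $\delta=d(E,H)<1/4$. Then $\chi_f(H)\le5/2+\delta$, so
\[F(E)\le F(H)+\delta\le5/2+2\delta<3\qquad\text{for all }F\in\CX_\infty.\]
Choose $l$ with $(5/2+2\delta)^l\le3^l-1$. Proposition \ref{duality}, applied to $E^l$ and $K_{3^l-1}$, gives $\chi(E^{ln})\le(3^l-1)^{n+o(n)}$. This is a contradiction.
\end{proof}

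For the completeness problem we must put infinitely many of the graphs from Theorem \ref{rigid} into one Cauchy sequence, in such a way that each of them determines the limit at one of the points $F_\lambda$. The factor $Z$ provides the freedom needed for this.

\begin{lem}\label{pieces}
There are finite graphs $G_k$ and numbers $\lambda_k\in(0,1)$, for $k\ge3$, such that:
\begin{enumerate}[(1)]
\item $G_k$ is one of the graphs of Theorem \ref{rigid} for the parameter $k$, and $\chi_f(G_k)\le9$;
\item some random set of vertices of $G_k$ always induces a $6$-colourable graph and contains each vertex with probability at least $1-1/k$;
\item $F_{\lambda_k}(G_k)\ge6$, and $F_{\lambda_k}(G_k)\ge F_{\lambda_k}(G_l)$ for all $l\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
For a rational $r=a/b\in(2,3)$, let $Z_r=\KG(a,b)\times K_3$. This graph is vertex-transitive and $3$-colourable, and $\chi_f(Z_r)\le r$. The value of $\bt$ on a categorical product is the minimum of its values on the factors \cite{GRSS}. So $\bt(Z_r)=\chi_f(Z_r)=r$.

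We choose the graphs $G_k=Z_r\vee(B\times N)$ recursively, with $c<3$ and $6/c<r<6/\theta$. These conditions imply $2<r<3$ and $rc\le9$. Put
\[a_k=\log\frac6{r\theta}>0,\qquad b_k=\log\frac{rc}6>0,\]
so that $a_k+b_k=\log(c/\theta)\le\log(c/2)$.

First take $q\ge q_0(k)$ so large that $c<3$, the probability in Proposition \ref{BN}(3) is at least $1-1/k$, and $\log(c/2)\le b_{k-1}/2$. Then choose $B$. Finally, take $r$ so close to $6/\theta$ that $a_k/b_k\le a_{k-1}/(2b_{k-1})$. For $k=3$, omit the two conditions that involve $k-1$.

Now (1) is clear. For (2), take the product of $V(Z_r)$ with the random set of Proposition \ref{BN}(3), and note that $K_3\vee K_2=K_6$.

For (3), put $\mu_k=2a_k/b_k$ and $\lambda_k=\mu_k/(1+\mu_k)$. By (\ref{vt}),
\[\log F_{\lambda_k}(G_l)=\log6+(1-\lambda_k)(\mu_kb_l-a_l).\]
For $l=k$, the last factor is $a_k>0$. For $l<k$, it is at most $0$, because $\mu_k\le a_l/b_l$. For $l>k$, it is less than $a_k$, because $b_l\le b_k/2$.
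\end{proof}

\begin{thm}\label{main}
The finite graphs
\[D_l=K_6\sqcup G_3\sqcup G_4\sqcup\dots\sqcup G_l\qquad(l\ge3)\]
form a Cauchy sequence for the asymptotic spectrum distance, and this sequence has no limit in $\CG_\infty$. In particular, $\CG_\infty$ is not complete.
\end{thm}
\begin{proof}
Let $l'>l$. Take all vertices of $D_l$, together with the random sets of Lemma \ref{pieces}(2) in $G_{l+1},\dots,G_{l'}$. The induced subgraph of $D_{l'}$ maps to $D_l$, since $D_l$ contains $K_6$. By Lemma \ref{cover},
\[F(D_l)\le F(D_{l'})\le\frac{F(D_l)}{1-1/l}\qquad\text{for all }F\in\CX.\]
As $F(D_l)\le\chi_f(D_l)\le9$, we get $d(D_l,D_{l'})\le9/(l-1)$. So the sequence is Cauchy.

Suppose that it converges to $L\in\CG_\infty$, and choose $k\ge3$ with $\chi(L)\le k$. Since $G_k\to D_l$ for $l\ge k$, we have
\[F(G_k)\le\lim_lF(D_l)=F(L)\qquad\text{for all }F\in\CX_\infty.\]
By (\ref{max}) and Lemma \ref{pieces}(3),
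\[F_{\lambda_k}^-(L)=\lim_lF_{\lambda_k}(D_l)=F_{\lambda_k}(G_k).\]
Thus, for every $\ep>0$, Lemma \ref{close} provides an $\ep$-tight homomorphism $G_k^n\to L_0^m$, where $L_0$ is a finite subgraph of $L$. For small $\ep$, Theorem \ref{rigid} gives $\chi(L_0)>k$. This contradicts the choice of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBZ} D. de Boer, P. Buys, J. Zuiddam, The asymptotic spectrum distance, graph limits, and the Shannon capacity, arXiv:2404.16763.

\bibitem{CT} T.M. Cover, J.A. Thomas, Elements of Information Theory, second edition, Wiley, 2006.

\bibitem{CKLMS} I. Csisz\'ar, J. K\"orner, L. Lov\'asz, K. Marton, G. Simonyi, Entropy splitting for antiblocking corners and perfect graphs, Combinatorica 10 (1990) 27--40.

\bibitem{ES} M. El-Zahar, N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, Combinatorica 5 (1985) 121--126.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961) 313--320.

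\bibitem{FR} P. Frankl, V. R\"odl, Forbidden intersections, Trans. Amer. Math. Soc. 300 (1987) 259--286.

\bibitem{Fr} E. Friedgut, On the measure of intersecting families, uniqueness and stability, Combinatorica 28 (2008) 503--528.

\bibitem{FKN} E. Friedgut, G. Kalai, A. Naor, Boolean functions whose Fourier transform is concentrated on the first two levels, Adv. Appl. Math. 29 (2002) 427--437.

\bibitem{GRSS} C. Godsil, D.E. Roberson, R. \v{S}\'amal, S. Severini, Sabidussi versus Hedetniemi for three variations of the chromatic number, Combinatorica 36 (2016) 395--415.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, A. Schrijver, Relaxations of vertex packing, J. Combin. Theory Ser. B 40 (1986) 330--343.

\bibitem{HM} A.J.W. Hilton, E.C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford 18 (1967) 369--384.

\bibitem{Ko} J. K\"orner, Coding of an information source having ambiguous alphabet and the entropy of graphs, in: Transactions of the 6th Prague Conference on Information Theory, Academia, Prague, 1973, pp. 411--425.

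\bibitem{Lo78} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, J. Combin. Theory Ser. A 25 (1978) 319--324.

\bibitem{Lo79} L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory 25 (1979) 1--7.

\bibitem{Ma} K. Marton, On the Shannon capacity of probabilistic graphs, J. Combin. Theory Ser. B 57 (1993) 183--195.

\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.

\bibitem{St} V. Strassen, The asymptotic spectrum of tensors, J. Reine Angew. Math. 384 (1988) 102--152.

\bibitem{Vr21} P. Vrana, Probabilistic refinement of the asymptotic spectrum of graphs, Combinatorica 41 (2021) 873--904.

\bibitem{Vr26} P. Vrana, Asymptotic completions of preordered semirings, arXiv:2609.31021.

\bibitem{Ze} J.A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, arXiv:2610.41977.

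\bibitem{Zh} H. Zhang, Independent sets in direct products of vertex-transitive graphs, J. Combin. Theory Ser. B 102 (2012) 832--838.

\bibitem{Zu} J. Zuiddam, The asymptotic spectrum of graphs and the Shannon capacity, Combinatorica 39 (2019) 1173--1184.

\end{thebibliography}

\end{document}
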